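\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\title[Minimal $L^4$ norm in many variables]{Asymptotically minimal $L^4$ norm of Littlewood polynomials in many variables}
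\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The ratio $\norm{f}_4/\norm{f}_2$ of a polynomial on the torus is at least $1$.
Katz found $n$-variable polynomials with coefficients in $\{-1,1\}$ whose asymptotic ratio was lower than that of products of the best univariate polynomials then known.
A recent theorem of OpenAI shows that products attain the limit $1$ when $n$ is fixed.
We show that the limit $1$ is still attained when $n$ grows like a power of the degrees: with at least $L$ coefficients in each direction, any $n\leq L^{\alpha}$ with $\alpha<4/3$ is allowed.
Products cannot attain it in degree $L-1$ unless $n=o(L)$.
For $n=\lfloor L^\alpha\rfloor$ and $1<\alpha<4/3$, our polynomials are therefore better, by a factor exponential in $L^{\alpha-1}$, than every product of univariate Littlewood polynomials, known or not.

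\section{Introduction}

\subsection{History and Main Result}

A \emph{Littlewood polynomial} with finite support $\Lambda\subset\Z^n$ is a sum $f(z)=\sum_{k\in\Lambda}f_kz_1^{k_1}\cdots z_n^{k_n}$ with every $f_k\in\{-1,1\}$.
We take its $L^r$ norms with respect to the Haar probability measure on $|z_1|=\cdots=|z_n|=1$, so that $\norm f_2^2=|\Lambda|$, and we write
\[
M(\Lambda)=\min_f \norm f_4/\norm f_2\geq 1
\]
for the least ratio of norms on this support.
The supports of chief interest are the boxes $[s_1]\times\cdots\times[s_n]$, where $[s]=\{0,1,\ldots,s-1\}$.
For a box, $1/(M(\Lambda)^4-1)$ is the largest merit factor of a binary array of that shape.

In one variable, Littlewood \cite{Littlewood} obtained the limiting ratio $\sqrt[4]{4/3}$.
H\o holdt and Jensen \cite{HJ} lowered it to $\sqrt[4]{7/6}$, and Jedwab, Katz and Schmidt \cite{JKS} to a number $B_1$ slightly below $\sqrt[4]{22/19}$.
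Schmidt \cite{Schmidt} treated two variables, and Gulliver and Parker \cite{GP} treated many variables of degree one.
Norms are multiplicative on products $f_1(z_1)\cdots f_n(z_n)$, so $B_1^n$ is a limiting ratio in $n$ variables.
Katz used quadratic characters to improve on this.

\begin{theorem}[Katz \cite{Katz}]\label{thm:katz}
For each fixed $n>1$, some number $B_n<B_1^n$ is the limit of $\norm f_4/\norm f_2$ along a family of Littlewood polynomials on $n$-dimensional boxes whose sides all tend to infinity.
\end{theorem}

His constants exceed $1$, and $B_n^4>7/4$ for $n\geq5$.
The univariate problem has since been settled.
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} constructed Littlewood polynomials that are flat up to constant factors.
OpenAI then proved the following, and later the analogue \cite{OpenAI2} for real signs of Kahane's theorem \cite{Kahane} on ultraflat polynomials.

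\begin{theorem}[OpenAI \cite{OpenAI}]\label{thm:openai}
There are Littlewood polynomials with support $[s]$ and $\norm f_\infty=(1+o(1))\sqrt s$ as $s\to\infty$. In particular $M([s])\to1$.
\end{theorem}

By taking products, one may now replace $B_n$ by $1$ for each fixed $n$, and the advantage over products expressed by Theorem \ref{thm:katz} disappears.
No rate is given in \cite{OpenAI} or \cite{OpenAI2}, so this argument does not say how fast $n$ may grow.
Moreover, no rate could take it very far.
A univariate Littlewood polynomial $g$ with $s\geq2$ coefficients has an odd autocorrelation at $\lfloor s/2\rfloor$ positive shifts, so $\norm g_4^4\geq s^2+2\lfloor s/2\rfloor$.
Hence every product $f$ on a box with sides $s_i\geq2$ satisfies
\begin{equation}\label{eq:product}
\frac{\norm f_4^4}{\norm f_2^4}\geq\prod_{i=1}^n\Big(1+\frac1{2s_i}\Big).
\end{equation}
On the cube $[L]^n$, products can thus have ratio tending to $1$ only if $n=o(L)$.
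Our main result attains the optimal limit uniformly in $n$, in a range that goes beyond this barrier.

\begin{theorem}\label{thm:main}
Let $\alpha<4/3$ and $\eps>0$. If $L$ is sufficiently large, then
\[
M([s_1]\times\cdots\times[s_n])\leq1+\eps
\]
whenever $1\leq n\leq L^\alpha$ and $s_1,\ldots,s_n\geq L$.
\end{theorem}

Together with \eqref{eq:product}, this restores the conclusion of Theorem \ref{thm:katz} in a form that no progress in one variable can overturn.

\begin{corollary}
Let $1<\alpha<4/3$ and $n=\lfloor L^\alpha\rfloor$. Then $M([L]^n)\to1$ as $L\to\infty$, while for large $L$ every product of univariate Littlewood polynomials on $[L]^n$ has $\norm f_4/\norm f_2\geq\exp(L^{\alpha-1}/10)$.
\end{corollary}

We have not been able to decide whether Theorem \ref{thm:main} holds with no restriction on $n$, and we do not claim that $4/3$ is the right exponent.
Nor do we obtain a rate of convergence.

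\subsection{Splittings}

Our plan is to pay for real coefficients only once.
We treat all but one of the variables with complex phases, whose errors are small enough to be summed over many variables.
We then insert the total phase into a single auxiliary function from \cite{OpenAI}.
This produces several integer multiples of the phase, so we need phases that work for all those multiples at once.

Write $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$, and put $\hat x(\theta)=\sum_kx(k)e(-k\cdot\theta)$ for a finitely supported $x\colon\Z^n\to\C$.
Let $\cH$ be a finite set of nonzero integers.
An \emph{$\cH$-splitting of $\Lambda$ into $R$ parts with error $\delta$} is a random family of nonnegative measures $\mu_{\rho,k}$ on $\T$, for $\rho\in[R]$ and $k\in\Lambda$, with two properties.
First, $\sum_\rho\mu_{\rho,k}(\T)\leq1$ always holds for each $k$.
Second, for all $\rho\in[R]$ and $\nu\in\cH$, the function $x_{\rho,\nu}(k)=\int e(\nu t)\,d\mu_{\rho,k}(t)$ satisfies
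\begin{equation}\label{eq:split}
\E\norm{\hat x_{\rho,\nu}}_2^2\geq(1-\delta)\frac{|\Lambda|}R,\qquad
\E\norm{\hat x_{\rho,\nu}}_4^4\leq(1+\delta)\Big(\frac{|\Lambda|}R\Big)^2.
\end{equation}
One should picture $\Lambda$ cut into $R$ sets of equal size, each carrying a phase $\psi$ for which every $e(\nu\psi)$ has a nearly flat transform.
The measures allow the cuts to be slightly blurred.
Every $\Lambda$ has a \emph{trivial splitting} into $|\Lambda|$ single points, with error $0$.

\subsection{Subsidiary Results}

The first of our two tools turns a splitting into a Littlewood polynomial, at the cost of some further variables.

\begin{theorem}\label{thm:signs}
For each $\eps>0$ there are $\cH$ and $\delta>0$ with the following property.
Let $d\geq1$, and let $t_1,\ldots,t_d\geq2$ and $r_1,\ldots,r_d\geq1$ be integers with
\begin{equation}\label{eq:load}
\sum_{j=1}^d\sqrt{r_j/t_j}\,\log t_j\leq\delta.
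\end{equation}
If $\Lambda$ has an $\cH$-splitting into at most $r_1\cdots r_d$ parts with error $\delta$, then $M([t_1]\times\cdots\times[t_d]\times\Lambda)\leq1+\eps$.
\end{theorem}

The trivial splitting gives a companion to Theorem \ref{thm:main} in which any number of the sides may be short.

\begin{corollary}
For each $\eps>0$ there is $\delta>0$ such that \eqref{eq:load} implies $M([t_1]\times\cdots\times[t_d]\times\Lambda)\leq1+\eps$ for every nonempty set $\Lambda$, in any dimension, with $|\Lambda|\leq r_1\cdots r_d$.
\end{corollary}

For instance, $M([t]\times\Lambda)\to1$ if $|\Lambda|=o(t/\log^2t)$.
The second tool absorbs many variables into a splitting, and leaves only few parts.

\begin{theorem}\label{thm:absorb}
Fix $\cH$, $\eps\in(0,1/10)$, $\alpha\in[1,4/3)$ and $\eta\in(0,1/10]$ with $3\alpha/2+4\eta<2$.
Let $L$ be sufficiently large, and let $B$ be a box with $n$ sides, all between $L$ and $L^4$, where $1\leq n\leq L^\alpha$.
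If $\Lambda$ has an $\cH$-splitting into $R\leq2^n$ parts with error $\delta\leq1$, then $B\times\Lambda$ has an $\cH$-splitting into $R'$ parts with error $\delta+3\eps$, where
\[
\log_2R'\leq nL^{-\eta/2}+L^{2\eta}.
\]
\end{theorem}

Several ingredients come from earlier work.
We quote two results of the preprint \cite{OpenAI} as Proposition \ref{prop:openai}, and we sample the auxiliary function along quadratic paths as is done there.
Our phases combine a slow quadratic phase, as in Chu's sequences \cite{Chu}, with a periodic one, in the spirit of Milewski's sequences \cite{Milewski}.
The random cells behind Theorem \ref{thm:absorb} adapt the ``spherical cubes'' of Kindler, O'Donnell, Rao and Wigderson \cite{KORW}, which rest on work of Raz \cite{Raz} and on consistent sampling as used by Holenstein \cite{Holenstein}.
We make the cells polynomial by the Chebyshev approximation familiar from Nisan and Szegedy's treatment of the OR function \cite{NS}.

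\subsection{Organization of this Paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:signs} proves Theorem \ref{thm:signs}.
We construct the random cells in Section \ref{sec:cells} and estimate their fourth moment in Section \ref{sec:moment}.
Theorem \ref{thm:absorb} follows in Section \ref{sec:absorb}, and Theorem \ref{thm:main} in Section \ref{sec:main}.
Two estimates for exponential sums are proved in the Appendix.

\section{Notation and Conventions}\label{sec:notation}

Given $\cH$, we put $Q=2\prod_{\nu\in\cH}|\nu|$.
Thus each $\nu\in\cH$ has $\nu/Q=\pm1/q$ for an even positive integer $q$.
We write $\norm\theta_\T$ for the distance from $\theta$ to the nearest integer, and we identify a quadratic form with its symmetric matrix.
The positive constants $C$ and $c$ may change from line to line.
They, and the implied constants, may depend on the parameters declared fixed, but never on the supports or the number of variables.
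In Sections \ref{sec:cells}--\ref{sec:main}, $o(1)$ refers to $L\to\infty$ and is uniform in the same sense.

\section{From Splittings to Littlewood Polynomials}\label{sec:signs}

\begin{proposition}[{\cite[Proposition 4.1 and Lemma 3.1]{OpenAI}}]\label{prop:openai}
Let $0<\kappa<1/20$ and $K_\kappa=\sqrt{(1+\kappa)^3/(1-\kappa)}$.
There are integers $u,H\geq1$, a finite set $\cA\subset\Z^u\smallsetminus\{0\}$, a real-valued function $F(y)=\sum_{a\in\cA}c_ae(a\cdot y)$ on $\T^u$, and vectors $v,\omega_0,\ldots,\omega_{H-1}\in\R^u$ such that, with $\lambda_a=a\cdot v$,
\begin{enumerate}[(i)]
\item $\norm F_\infty\leq1$ and $\norm F_2\geq1-3\kappa$;
\item $0<|\lambda_a|<1$ and $|c_a|\leq K_\kappa|\lambda_a|^{1/2}$ for all $a\in\cA$;
\item the closed arcs of $\T$ with centre $a\cdot\omega_h$ and length $|\lambda_a|/H$, for $a\in\cA$ and $h\in[H]$, are pairwise disjoint.
\end{enumerate}
\end{proposition}

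The cited proposition gives (i) and (ii), where $\cA$ consists of at least two mutually nonparallel pairs $\pm a$ and $\sum_a|\lambda_a|<1$.
These are the hypotheses under which the cited lemma gives (iii).

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Fix a small $\kappa$ and the data of Proposition \ref{prop:openai}.
Choose $\gamma\in\Z^u$ with $a\cdot\gamma\neq0$ for all $a\in\cA$, and let $\cH=\{a\cdot\gamma:a\in\cA\}$.
We shall take $\delta\leq\kappa$ small in terms of these data.
Let the given splitting have $R$ parts, and let $V=t_1\cdots t_d|\Lambda|$.

\setcounter{step}{0}
\begin{step}[Labels]
Put $r'=r_2\cdots r_d$. We may assume that $r'\leq R\leq2r_1r'$.
Indeed, if $r'>R$, we lower $r_2,\ldots,r_d$ in steps of one until $r'\leq R$, and each step at most halves $r'$.

Let $P=\lceil QH/\kappa\rceil$ and $N=\lfloor t_1/P\rfloor$.
Let $R_1$ be the largest integer that is $1$ modulo $Q$ and at most $PR/(Hr')$.
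Then
\[
(1-\kappa)PR\leq HR_1r'\leq PR,\qquad R_1\leq2Pr_1.
\]
Assign the labels $(h,b_1,\ldots,b_d)\in[H]\times[R_1]\times[r_2]\times\cdots\times[r_d]$ to distinct pairs $(i,\rho)\in[P]\times[R]$.
For small $\delta$, the number
\[
V'=HR_1N\,\frac{|\Lambda|}{R}\prod_{j\geq2}r_jt_j
\]
lies between $(1-2\kappa)V$ and $V$.
\end{step}

\begin{step}[Real coefficients]
Define
\[
y_{h,b}(k)=\frac1{R_1}\Big(k(\omega_h+b\gamma)+\frac{k(k-N)}{2HN}v\Big),\quad
\psi_{j,b}(k)=\frac1Q\Big(\frac{k^2}2+\frac{k^2}{2r_jt_j}+\frac{bk}{r_j}\Big).
\]
Let the $Y_{i,\rho}$ be uniform on $\T^u$, independent of each other and of the splitting.
For $i\in[P]$, $k_1\in[N]$, $k_j\in[t_j]$ $(j\geq2)$ and $k\in\Lambda$, let $X(iN+k_1,k_2,\ldots,k_d,k)$ equal
\[
\sum_\rho\int F\Big(Y_{i,\rho}+y_{h,b_1}(k_1)+\gamma\Big(t+\sum_{j\geq2}\psi_{j,b_j}(k_j)\Big)\Big)\,d\mu_{\rho,k}(t).
\]
The sum runs over those $\rho$ for which $(i,\rho)$ has a label, and $(h,b_1,\ldots,b_d)$ is that label.
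Put $X=0$ at the remaining points.
Then $X$ is real and $|X|\leq1$.
Averaging first over the $Y_{i,\rho}$, and using $0\notin\cA$ and \eqref{eq:split}, gives
\begin{equation}\label{eq:energy}
\E\sum X^2\geq(1-\delta)\norm F_2^2V'\geq(1-9\kappa)V.
\end{equation}
\end{step}

\begin{step}[The $L^4$ norm]
For $a\in\cA$ and $j\geq2$ put
\begin{align*}
S_a(\theta)&=\frac{|c_a|}{\sqrt{HR_1N}}\sum_{h\in[H]}\sum_{b\in[R_1]}\Big|\sum_{k\in[N]}e(a\cdot y_{h,b}(k)-k\theta)\Big|,\\
S_{a,j}(\theta)&=\frac1{\sqrt{r_jt_j}}\sum_{b\in[r_j]}\Big|\sum_{k\in[t_j]}e\big((a\cdot\gamma)\psi_{j,b}(k)-k\theta\big)\Big|.
\end{align*}
Expand $F$ in the definition of $X$.
Minkowski's inequality, applied jointly in the randomness and the variables dual to $\Lambda$, together with \eqref{eq:split}, gives
\begin{equation}\label{eq:mink}
\big(\E\norm{\hat X}_4^4\big)^{1/4}\leq(1+\delta)^{1/4}\sqrt{V'}\,\Big\|\sum_aS_a(\theta_1)\prod_{j\geq2}S_{a,j}(\theta_j)\Big\|_4.
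\end{equation}

Write $(a\cdot\gamma)/Q=\pm1/q$.
Since $q$ is even, $e(k^2/2q)$ has period $q$ and vanishing periodic autocorrelations, so it equals $\sum_{l\in[q]}g_le(lk/q)$ with $|g_l|=q^{-1/2}$.
The numbers $l/q+b/(qr_j)$ run once through the multiples of $1/(qr_j)$ modulo $1$.
Lemma \ref{lem:comb}, with $qr_j$ frequencies and $\beta=\pm1/(qr_jt_j)$, therefore gives
\[
\norm{S_{a,j}}_4^4\leq1+C\sqrt{r_j/t_j}\,\log t_j.
\]
By \eqref{eq:load}, the product of these norms over $j$ is $1+O(\delta)$.

Next, $a\cdot\gamma$ is coprime to $R_1$, so $b(a\cdot\gamma)$ runs through the residues modulo $R_1$.
Apply Lemma \ref{lem:comb} for each $h$, with $R_1$ frequencies and $\beta=\lambda_a/(HR_1N)$.
By (ii) we get $S_a\leq K_\kappa\sum_h\one_{J_{a,h}}+E_a$, where $\norm{E_a}_4^4=O(\delta)$.
Multiplication by $R_1$ maps the set $J_{a,h}$ into the arc in (iii) belonging to $(a,h)$, so the sets $J_{a,h}$ are pairwise disjoint.
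The last norm in \eqref{eq:mink} is thus at most $K_\kappa+O(\delta^{1/4})$.
\end{step}

\begin{step}[Rounding]
Given $X$, choose independent signs $x(k)$ with means $X(k)$ at all $V$ points.
Their variances sum to $W=\sum(1-X^2)\leq V$.
For each $\theta$, the conditional fourth moment of $|\hat x(\theta)-\hat X(\theta)|$ is at most $3W^2+4W\leq7VW$.
So $\E\norm{\hat x-\hat X}_4^4\leq63\kappa V^2$ by \eqref{eq:energy}.
Some outcome therefore has
\[
\norm{\hat x}_4/\sqrt V\leq K_\kappa+(63\kappa)^{1/4}+O(\delta^{1/4}).
\]
\end{step}
Choosing first $\kappa$ and then $\delta$ makes this at most $1+\eps$.
\end{proof}

\section{Random Cells}\label{sec:cells}

When $n$ is much larger than $L$, almost every point of $[L]^n$ lies on a face, so the errors that faces cause cannot be discarded.
We shall instead wrap the box around a discrete torus and cut the torus into smooth cells.
Each cell can then be lifted back in one piece.

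Fix the parameters of Theorem \ref{thm:absorb}, let $B=[s_1]\times\cdots\times[s_n]$, and put $K=L^\eta$.
Let $r_1,\ldots,r_n\in\{1,2\}$ be arbitrary for now.
Let $\ell_i$ be the integer part of the largest power of $1+1/K$ not exceeding $(1-1/K)s_i$, and put
\[
w_i=s_i-\ell_i,\qquad m_i=r_i\ell_i,\qquad\sigma_i=w_i/\log L,\qquad\cZ=\prod_{i=1}^n\Z/m_i\Z.
\]
The $m_i$ take only $O(K\log L)$ distinct values, and for large $L$ we have
\begin{equation}\label{eq:sizes}
\frac1K\leq\frac{w_i}{s_i}\leq\frac3K,\qquad\frac{m_i}{\sigma_i^2}\leq\xi:=\frac{2K^2\log^2L}L.
\end{equation}

Let $g_i$ be the probability density on $\R/m_i\Z$ that is proportional to $\exp(-y^2/2\sigma_i^2)$ for $|y|<w_i/2$ and vanishes elsewhere.
Let $\Pi_1,\ldots,\Pi_T$ be independent Poisson processes with Lebesgue intensity on
\[
\prod_{i=1}^n\,[w_i/2,\,m_i+w_i/2)\times(0,\infty).
\]
We call their points $p=(y,\tau)$ \emph{marks}, and we call $y$ the \emph{centre} of $p$.
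Let $\chi\colon\R\to[0,1]$ be the convolution of the indicator function of a bounded interval with a Gaussian probability density, and put $\chi(-\infty)=0$.
Both $T$ and $\chi$ will depend only on $\eps$.
For $k\in\cZ$ define
\[
G_p(k)=\prod_ig_i(k_i-y_i),\qquad\chi_p(k)=\chi\Big(\log\frac{G_p(k)}\tau\Big),\qquad Z_t(k)=\sum_{p\in\Pi_t}\chi_p(k).
\]

We want to give $k$ to the first mark having $\chi_p(k)$ near $1$, by a rule that is a polynomial of low degree.
Let $D=\lceil\pi\sqrt{2n\log L}\,\rceil$, and define $\Phi$ by
\begin{equation}\label{eq:cheb}
1-2\Phi(z)=\sum_{j=0}^D\frac{(-\pi^2z)^j}{(2j)!}\prod_{l=0}^{j-1}\Big(1-\frac{l^2}{D^2}\Big).
\end{equation}
The right side is the Chebyshev polynomial of degree $D$ evaluated at $1-\pi^2z/(2D^2)$.
Hence $0\leq\Phi(z)\leq1$ for $0\leq z\leq8n\log L$.
Also $\Phi(z)/z$ is a polynomial.
The \emph{cell} of a mark $p\in\Pi_t$ is the function
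\begin{equation}\label{eq:cell}
h_p=\chi_p\,\frac{\Phi(Z_t)}{Z_t}\prod_{t'<t}\big(1-\Phi(Z_{t'})\big).
\end{equation}

\begin{lemma}\label{lem:cells}
One can choose $T$ and $\chi$, depending only on $\eps$, so that for large $L$ there is an event $\cG$ such that, for all $k\in\cZ$,
\begin{enumerate}[(i)]
\item on $\cG$, every $h_p(k)$ is nonnegative and $\sum_ph_p(k)\leq1$;
\item $\E\big[\one_\cG\sum_ph_p(k)^2\big]\geq1-\eps$;
\item $\E\big(\sum_p|h_p(k)|\big)^4\leq1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since each $g_i$ has integral $1$, the finite values of $\log(G_p(k)/\tau)$ for $p\in\Pi_t$ form a Poisson process on $\R$ with intensity $e^{-W}dW$.
Its law does not depend on $k$, $L$ or $B$.
In particular $\E e^{Z_t(k)}=\exp\int(e^{\chi(W)}-1)e^{-W}dW$ is a finite constant.
Let $\cG$ be the event that $Z_t(k)\leq8n\log L$ for all $t$ and $k$.
As $|\cZ|\leq(2L^4)^n$, it has probability $1-o(1)$.
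Now (i) follows from $\sum_ph_p=1-\prod_t(1-\Phi(Z_t))$.

By \eqref{eq:cheb} we have $\sum_p|h_p|\leq T\prod_t\cosh(\pi\sqrt{Z_t})$, and this bound has finite moments of all orders.
Also $\Phi(z)\to\sin^2(\pi\sqrt z/2)$ as $L\to\infty$.
By dominated convergence, we may replace $\Phi$ by this limit and omit $\one_\cG$, at a cost of $o(1)$ in (ii) and (iii).
After the replacement $\sum_p|h_p|\leq1$ always holds, which proves (iii).

For (ii), suppose first that $\chi$ is the indicator function of a bounded interval on which $e^{-W}$ has integral $\eps/4$, and choose $T$ with $e^{-\eps T/4}\leq\eps/4$.
With probability at least $1-\eps/2$, some $Z_t(k)$ is nonzero and the first nonzero one equals $1$.
In that case $\sum_ph_p(k)^2=1$.
Now convolve the indicator function with a Gaussian whose variance tends to $0$.
The resulting change in the family $(\chi_p(k))_p$ tends to $0$ in expected $\ell^1$ norm.
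Since $\sum_ph_p(k)^2$ is a bounded continuous function of that family, its expectation is at least $1-3\eps/4$ once the variance is small enough.
\end{proof}

\section{The Fourth Moment of the Cells}\label{sec:moment}

Fix $\nu\in\cH$, and write $\nu/Q=\pm1/q$.
Let $I\subseteq\{1,\ldots,n\}$, and freeze the coordinates of $\cZ$ outside $I$ at arbitrary values.
We then regard each $h_p$ as a periodic function on $\Z^I$.
Choose signs $\epsilon_i\in\{-1,1\}$ and, for each mark $p$, integers $j_{p,i}\in[Q]$, all uniformly and independently.
For a mark $p$ with centre $y$ and for $k\in\Z^I$, put
\begin{equation}\label{eq:phase}
\psi_p(k)=\frac1Q\sum_{i\in I}\epsilon_i\Big(\frac{k_i^2}2\Big(1+\frac1{m_i}\Big)+j_{p,i}k_i\Big).
\end{equation}
Let $x_p(k)=h_p(k)e(\nu\psi_p(k))$ if $|k_i-y_i|<w_i/2$ for all $i\in I$, and let $x_p(k)=0$ otherwise.

\begin{proposition}\label{prop:moment}
We have
\[
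\E\Big[\sum_p\norm{\hat x_p}_4^4+2\sum_{p\neq p'}\norm{\hat x_p\hat x_{p'}}_2^2\Big]\leq(1+o(1))\prod_{i\in I}m_i^2.
\]
\end{proposition}

\begin{proof}
We express the left side as a superposition of products over the coordinates, and then estimate one coordinate at a time.

\setcounter{step}{0}
\begin{step}[Parallelograms]
For $k,a,b\in\Z^I$ put $k^1=k$, $k^2=k+a$, $k^3=k+b$ and $k^4=k+a+b$. Then
\[
\norm{\hat x_p\hat x_{p'}}_2^2=\sum_{k,a,b}x_p(k^1)\overline{x_p(k^2)x_{p'}(k^3)}x_{p'}(k^4).
\]
Coordinate $i$ contributes the phase $\pm\epsilon_i\big(a_ib_i(1+1/m_i)+a_i(j_{p',i}-j_{p,i})\big)/q$.
We average over the $j_{p,i}$ and $\epsilon_i$.
According as $p=p'$ or $p\neq p'$, this leaves the kernel
\begin{align*}
\cK_i^=(a,b)&=\cos\frac{2\pi ab(1+1/m_i)}q&&(|a|,|b|<w_i),\\
\cK_i^{\neq}(a,b)&=\one_{q\mid a}\cos\frac{2\pi ab}{qm_i}&&(|a|<w_i,\ -m_i/2<b\leq m_i/2),
\end{align*}
each taken to be $0$ outside the stated range.
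In the second case we have reduced $b$ modulo $m_i$, which is allowed because $q\mid a$.
Each $x_p$ is supported on a box with sides less than $w_i<m_i/4$, so we may also reduce $k_i$ modulo $m_i$.
The left side of the proposition therefore equals
\begin{equation}\label{eq:para}
\sum_{k\in\prod_{i\in I}\Z/m_i\Z}\ \sum_{a,b\in\Z^I}\Big(N^=\prod_{i\in I}\cK_i^=(a_i,b_i)+2N^{\neq}\prod_{i\in I}\cK_i^{\neq}(a_i,b_i)\Big).
\end{equation}
Here $N^=$ and $N^{\neq}$ are the expected sums of $h_p(k^1)h_p(k^2)h_{p'}(k^3)h_{p'}(k^4)$ over $p=p'$ and over $p\neq p'$ respectively.
\end{step}

\begin{step}[Separating the coordinates]
Expand the four cells by \eqref{eq:cheb} and \eqref{eq:cell}.
Each monomial is a sum, over marks, of products of $J\leq4TD$ factors of the form $\chi_{p''}(k^j)$.
The coefficients of $\Phi$ and $1-\Phi$ are dominated by those of $\cosh(\pi\sqrt z)$.
So the coefficients of the monomials with $J$ factors have total absolute value at most $C^J/(2J)!$.
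Split each sum according to which marks coincide, which gives at most $J!$ patterns.
By the multivariate Mecke equation \cite[Theorem 4.4]{LP}, the expectation for one pattern is a product over its distinct marks.
Each mark $(y,\tau)$ contributes the integral $dy\,d\tau$ of the factors in which it occurs.

Consider one such mark.
Index its factors by $l$, let factor $l$ be evaluated at $k^{j(l)}$, and let $P\subseteq\{1,2,3,4\}$ be the set of indices $j(l)$.
Choose positive numbers $s_l$ with $\sum_{j(l)=j}s_l=1/|P|$ for each $j\in P$.
Write $\chi(W)e^{-sW}=\int\phi_s(\lambda)e^{i\lambda W}d\lambda$.
By the form of $\chi$, we have $|\phi_s(\lambda)|\leq Ce^{-c\lambda^2}$ uniformly for $0\leq s\leq1$.
Since $\sum s_l=1$, the substitution $\tau=e^u$ and Fourier inversion give
\[
\int_0^\infty\prod_l\chi\Big(\log\frac{G_l}\tau\Big)d\tau=2\pi\int_{\sum\lambda_l=0}\prod_l\phi_{s_l}(\lambda_l)\,G_l^{s_l+i\lambda_l}\,d\lambda
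\]
for any numbers $G_l\geq0$, where $d\lambda$ is Lebesgue measure in all but one of the $\lambda_l$.
The integral over $y$ now factors over the coordinates.
With $z_j=\sum_{j(l)=j}(s_l+i\lambda_l)$, coordinate $i$ contributes
\begin{equation}\label{eq:overlap}
\int_{\R/m_i\Z}\prod_{j\in P}g_i(k_i^j-y)^{z_j}\,dy,\qquad\text{where }\re z_j=\frac1{|P|},\quad\sum_{j\in P}z_j=1.
\end{equation}
This depends only on $(a_i,b_i)$, and has modulus at most $1$ by H\"older's inequality.
It equals $1$ when the points $k_i^j$ coincide, as they do in the frozen coordinates.

Let $\kappa_i(a_i,b_i)$ be the product of \eqref{eq:overlap} over the marks of the pattern.
With $\cK_i$ the relevant kernel, put
\[
\cL_i=\frac1{m_i}\sum_{a,b\in\Z}\kappa_i(a,b)\cK_i(a,b).
\]
We have shown that \eqref{eq:para} equals
\begin{equation}\label{eq:mixture}
\Big(\prod_{i\in I}m_i^2\Big)\int\prod_{i\in I}\cL_i\;d\Omega,
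\end{equation}
where $\Omega$ is a complex measure on the choices of kernel, monomial, pattern and $\lambda_1,\ldots,\lambda_J$.
Put $\Sigma=\sum_{l=1}^J(1+\lambda_l^2)$.
The bounds above give, for some $c_1>0$,
\begin{equation}\label{eq:tail}
\int e^{c_1\Sigma}\,d|\Omega|\leq\sum_J\frac{C^JJ!}{(2J)!}=O(1).
\end{equation}
The same expansion at four coinciding points, with Lemma \ref{lem:cells}(iii), shows that
\begin{equation}\label{eq:mass}
\int d\Omega=\E\Big[\sum_ph_p(k)^4+2\sum_{p\neq p'}h_p(k)^2h_{p'}(k)^2\Big]\leq1+o(1).
\end{equation}
\end{step}

\begin{step}[One coordinate]
Put $\Delta=\sum_{l=1}^J(1+|\lambda_l|)$. We claim that
\begin{equation}\label{eq:local}
|\cL_i|\leq\exp(C\Delta^2\xi^2\log L),\quad\text{and}\quad\cL_i=1+O(\xi^2)\ \text{ for bounded }\Delta.
\end{equation}
We drop the subscript $i$.

Suppose first that every mark has $P\subseteq\{1,2\}$ or $P\subseteq\{3,4\}$.
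Then the kernel is $\cK^{\neq}$ and $\kappa$ does not depend on $b$.
The sum over $b$ vanishes unless $a=0$, so $\cL=1$.

Suppose now that some $P$ meets both $\{1,2\}$ and $\{3,4\}$.
On the support of the kernel, the four points lie in an interval of length less than $m-w$, so the integral \eqref{eq:overlap} can be taken on the real line.
Removing the truncation of $g$ changes it by $O(\exp(-c\log^2L))$, because $\re z_j\geq1/4$.
The untruncated Gaussian integral equals
\[
\exp\Big(-\frac1{2\sigma^2}\sum_{j<j'}z_jz_{j'}(k^j-k^{j'})^2\Big),
\]
with $j,j'\in P$. Since $\sum_j\im z_j=0$, the sum here has real part
\[
|P|^{-2}\sum_{j<j'}(k^j-k^{j'})^2+\Big(\sum_jk^j\im z_j\Big)^2\geq0,
\]
and imaginary part $|P|^{-1}\sum_{j<j'}(\im z_j+\im z_{j'})(k^j-k^{j'})^2$.
Multiplying over the at most $4TD$ marks gives $\kappa(a,b)=e^{-\Gamma(a,b)}+O(\exp(-c\log^2L))$ for a complex quadratic form $\Gamma$ with
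\begin{equation}\label{eq:form}
\re\Gamma(a,b)\geq\frac{a^2+b^2}{C_0\sigma^2},\qquad
\norm{\re\Gamma}\leq\frac{C_0\Delta^2}{\sigma^2},\qquad
\norm{\im\Gamma}\leq\frac{C_0\Delta}{\sigma^2},
\end{equation}
where $C_0$ is absolute.
For the first inequality, the mark $p$ supplies a multiple of $a^2$, and the mark that meets both pairs supplies a multiple of $b^2$ or of $(b\pm a)^2$.

As $m\leq2L^4$, we may replace $\kappa$ by $e^{-\Gamma}$ in $\cL$ and remove the bounds on $a$ and $b$ in the kernel, at a cost of $O(\exp(-c\log^2L))$.
If $\Delta\xi$ is below a suitable constant, \eqref{eq:local} now follows from Lemma \ref{lem:gauss}, using \eqref{eq:sizes} and $m/\sigma\geq K$.
Otherwise it follows from the trivial bound $|\cL|\leq2w\leq2L^4$.
\end{step}

\begin{step}[All coordinates]
By the Cauchy--Schwarz inequality, $\Delta^2\leq2J\Sigma\leq8TD\Sigma$.
So \eqref{eq:local} gives $\prod_i|\cL_i|\leq\exp(CnD\xi^2\Sigma\log L)$.
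This is where the exponent $4/3$ arises:
\[
nD\xi^2\log L=O\big(L^{3\alpha/2+4\eta-2}\log^6L\big)=o(1).
\]
Thus $\prod_i|\cL_i|\leq e^{c_1\Sigma/2}$ for large $L$.
Fix $\Sigma_0>0$.
Where $\Sigma\leq\Sigma_0$, we have $\prod_i\cL_i=1+O(n\xi^2)=1+o(1)$ by \eqref{eq:local}.
Hence, by \eqref{eq:tail},
\[
\int\Big|\prod_i\cL_i-1\Big|\,d|\Omega|\leq o(1)+Ce^{-c_1\Sigma_0/2}.
\]
\end{step}
Since $\Sigma_0$ is arbitrary, the proposition follows from \eqref{eq:mixture} and \eqref{eq:mass}.
\end{proof}

\section{Proof of Theorem \ref{thm:absorb}}\label{sec:absorb}

\setcounter{step}{0}
\begin{step}[Batches]
Let $2^u$ be the largest power of $2$ not exceeding $\max(1,\eps R)$, so that $u\leq n$.
Take $r_i=2$ for $i\leq u$ and $r_i=1$ otherwise, and construct the cells of Section \ref{sec:cells} independently of the given splitting.
Group the parts of that splitting into $\lfloor R/2^u\rfloor\leq2/\eps$ \emph{batches} of $2^u$ parts each.
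This leaves out a proportion at most $\eps$ of the parts.
Index the parts within each batch by $\prod_i[r_i]$.
\end{step}

\begin{step}[Lifting the cells]
Map $[s_i]\times[r_i]$ onto $\Z/m_i\Z$ by $(k,\rho)\mapsto k+\rho\ell_i$.
Exactly $r_iw_i$ residues have two preimages, and the others have one.
Let $Y_i$ be a second copy of the set of doubly covered residues, and let $E_i$ be the disjoint union of $\Z/m_i\Z$ and $Y_i$.
Then $|E_i|=r_is_i$.
Each $\zeta\in E=\prod_iE_i$ has an underlying point $\bar\zeta\in\cZ$.

Let $p$ be a mark with centre $y$, and suppose that $G_p(\bar\zeta)>0$.
Let $\tilde\zeta_i$ be the integer representative of $\bar\zeta_i$ within $w_i/2$ of $y_i$, and put $\rho_i=\lfloor(y_i-w_i/2)/\ell_i\rfloor$.
Then $(\tilde\zeta_i-\rho_i\ell_i,\rho_i)$ lies in $[s_i]\times[r_i]$ and is a preimage of $\bar\zeta_i$.
We select this preimage if $\zeta_i\notin Y_i$, and the other one if $\zeta_i\in Y_i$.
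Doing so for every $i$ defines a point $\iota_p(\zeta)\in B\times\prod_i[r_i]$ lying over $\bar\zeta$.
For each $p$, the map $\iota_p$ is injective.
\end{step}

\begin{step}[Blocks]
Sort the coordinates into $O(K\log L)$ classes according to the value of $m_i$.
Give a class $\cC$ the quota
\[
\min\big(|\cC|,\ \lceil6|\cC|/K+2\log L\rceil\big).
\]
For $\zeta$ uniform in $E$, the set $A(\zeta)=\{i:\zeta_i\in Y_i\}$ contains each $i$ independently with probability at most $3/K$.
So $\E\,2^{|A(\zeta)\cap\cC|}\leq e^{3|\cC|/K}$, and $|A(\zeta)\cap\cC|$ exceeds the quota with probability at most $1/L$.
Discard the proportion $o(1)$ of the points $\zeta$ for which some quota is exceeded.

For the other points, enlarge $A(\zeta)$ to a set that meets every quota exactly, by a rule depending only on $A(\zeta)$.
Let $I$ be the complement of the enlarged set.
The \emph{block} of $\zeta$ is obtained by freezing the coordinates outside $I$ and letting each coordinate $i\in I$ range over $\Z/m_i\Z$.
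The set $A(\zeta)$ is constant on a block, so the blocks partition the remaining points.
All blocks have the same size $U=\prod_{i\in I}m_i$.
Their number is at most $|E|/U=\prod_i(s_i/\ell_i)\prod_{i\notin I}m_i$, whose logarithm is
\[
O\big((n/K+K\log^2L)\log L\big).
\]
The new splitting will have one part for each pair consisting of a batch and a block.
For large $L$, the number $R'$ of these pairs satisfies the bound in the theorem.
Since $|E|=2^u|B|$, we also have
\begin{equation}\label{eq:count}
(1-2\eps)\frac{|B||\Lambda|}{R'}\leq\frac{U|\Lambda|}R\leq\frac{|B||\Lambda|}{R'}.
\end{equation}
\end{step}

\begin{step}[The measures]
Outside the event $\cG$, let all the new measures be zero.
On $\cG$, give each mark $p$ an independent uniform $\vartheta_p\in\T$, and define the part belonging to a batch and a block as follows.
Take a mark $p$ and a point $\zeta$ of the block with $G_p(\bar\zeta)>0$.
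Write $\iota_p(\zeta)=(k,\rho)$, and regard $\rho$ as a part in the batch.
For each $k'\in\Lambda$, place at $(k,k')$ the measure $h_p(\bar\zeta)\mu_{\rho,k'}$ translated by $\vartheta_p+\psi_p((\tilde\zeta_i)_{i\in I})$, with $\psi_p$ as in \eqref{eq:phase}.
Sum these contributions over $p$ and $\zeta$.

Since each $\iota_p$ is injective, Lemma \ref{lem:cells}(i) shows that the total mass placed at $(k,k')$ by all the new parts is at most $\sum_\rho\mu_{\rho,k'}(\T)\leq1$.

Now fix a new part and $\nu\in\cH$, and let $x'$ be the corresponding function on $B\times\Lambda$.
For a fixed mark $p$, the index $\rho=\rho(p)$ and the coordinates of $k$ outside $I$ are constant on the block.
The coordinates of $k$ in $I$ are a fixed translate of $(\tilde\zeta_i)_{i\in I}$.
So on $\cG$, the function $x'$ is the sum over $p$ of $e(\nu\vartheta_p)$ times a translate of $x_p\otimes x_{\rho(p),\nu}$, with $x_p$ as in Section \ref{sec:moment}.
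Average over the $\vartheta_p$ and then over the old splitting, using \eqref{eq:split} and the Cauchy--Schwarz inequality.
This gives
\begin{align*}
\E\norm{\hat x'}_2^2&\geq(1-\delta)\frac{|\Lambda|}R\,\E\Big[\one_\cG\sum_p\norm{\hat x_p}_2^2\Big],\\
\E\norm{\hat x'}_4^4&\leq(1+\delta)\Big(\frac{|\Lambda|}R\Big)^2\E\Big[\sum_p\norm{\hat x_p}_4^4+2\sum_{p\neq p'}\norm{\hat x_p\hat x_{p'}}_2^2\Big].
\end{align*}
The first expectation on the right is at least $(1-\eps)U$ by Lemma \ref{lem:cells}(ii).
The second is at most $(1+o(1))U^2$ by Proposition \ref{prop:moment}.
In view of \eqref{eq:count}, we have a splitting with error $\delta+3\eps$ when $L$ is large.\qed
\end{step}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that $\alpha\geq1$.
Take $\cH$ and $\delta\leq1/10$ from Theorem \ref{thm:signs}, and fix $\eta$ as in Theorem \ref{thm:absorb}.
Call a side \emph{long} if it exceeds $L^4$, and \emph{short} otherwise.
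Let $n'$ be the number of short sides.
For large $L$, condition \eqref{eq:load} holds with all $r_j=2$ for any list made up of the long sides and at most $2L^{1/3}$ short ones, because its left side is then $O((L^{\alpha-2}+L^{-1/6})\log L)$.
If $n'\leq L^{1/3}$, the theorem therefore follows from Theorem \ref{thm:signs} with $\Lambda$ a single point.

Otherwise let $h\geq1$ be least with $n'L^{-h\eta/4}\leq L^{1/3}$, so that $h\leq h_0=\lceil4/\eta\rceil$.
Divide the short sides into groups of sizes $n_0,\ldots,n_h$, where $n_j=\lceil n'L^{-j\eta/4}\rceil$ for $j\geq1$ and $n_0$ is what remains.
Each $n_j$ with $j\geq1$ exceeds $L^{1/3-\eta/4}$.
So for large $L$ we have $n_0\geq1$, $n_h\leq2L^{1/3}$ and
\[
n_jL^{-\eta/2}+L^{2\eta}\leq n_{j+1}\qquad(0\leq j<h).
\]
Start with the trivial splitting of a point.
Apply Theorem \ref{thm:absorb}, with $\delta/(3h_0)$ in place of $\eps$, to the groups $0,1,\ldots,h-1$ in turn.
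After group $j$ has been absorbed there are at most $2^{n_{j+1}}$ parts, as the next application requires.
In the end, the box formed from these $h$ groups has an $\cH$-splitting into at most $2^{n_h}$ parts with error $\delta$.
Now apply Theorem \ref{thm:signs}, taking as the $t_j$ the sides in group $h$ and the long sides, with all $r_j=2$.\qed

\appendix
\section{Proofs of Auxiliary Results}

The first lemma, used in Section \ref{sec:signs}, bounds a family of quadratic exponential sums at equally spaced frequencies.

\begin{lemma}\label{lem:comb}
Let $N\geq2$ and $R\geq1$ be integers with $\sqrt{R/N}\log N\leq1$.
Let $\omega\in\R$ and $0<|\beta|\leq1/(RN)$, and let $J$ be the image in $\T$ of $\omega+\beta[0,N)+R^{-1}\Z$. Then
\[
|\beta|^{1/2}\sum_{b\in[R]}\Big|\sum_{k\in[N]}e\Big(\frac{\beta k^2}2+\Big(\omega+\frac bR-\theta\Big)k\Big)\Big|\leq\one_J(\theta)+E(\theta),
\]
where $0\leq E\leq C$ and $\norm E_1\leq C\sqrt{R/N}\log N$, with $C$ absolute.
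\end{lemma}

\begin{proof}
Let $\varphi_b(k)$ be the phase in the inner sum.
Its derivative is monotone and varies by at most $1$ on $[0,N]$.
By the truncated Poisson formula \cite[Lemma 4.7]{Titchmarsh}, the inner sum is $O(1)$ plus the integrals $\int_0^Ne(\varphi_b(x)-lx)\,dx$ for at most three integers $l$.
Substitute $y=(\varphi_b'(x)-l)/|\beta|^{1/2}$ and use the Fresnel estimate
\[
\int_{-\infty}^Ye(\pm y^2/2)\,dy=e(\pm1/8)\one_{Y>0}+O(\min(1,1/|Y|)).
\]
With $\sigma=(RN)^{-1/2}\geq|\beta|^{1/2}$, we find that $|\beta|^{1/2}$ times the modulus of such an integral is at most
\[
\one_{l\in\varphi_b'([0,N))}+C\sum_{x\in\{0,N\}}\min\big(1,\sigma/\norm{\varphi_b'(x)}_\T\big).
\]
Since $|\beta|N\leq1/R$, at most one pair $(b,l)$ makes the indicator nonzero, and then $\theta\in J$.
So we may take $E(\theta)=C\sum_{\theta'}\min(1,\sigma/\norm{\theta-\theta'}_\T)$, where $\theta'$ runs over two cosets of $R^{-1}\Z/\Z$.
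This also absorbs the $O(1)$ terms.
Finally $\norm E_1\leq CR\sigma\log(2/\sigma)$ and $E\leq C+CR\sigma\log(2R)$.
These give the stated bounds, because $R\leq3N$.
\end{proof}

The second lemma is used in Section \ref{sec:moment}.
It shows that averaging over the sign of a quadratic phase removes the error of first order.

\begin{lemma}\label{lem:gauss}
Fix a positive integer $q$ and a constant $C_0$.
Let $m\geq\sigma\geq1$ and $\Delta\geq1$, let $\Gamma$ be a complex quadratic form satisfying \eqref{eq:form}, and let $\xi\geq m/\sigma^2$.
Let $\cL$ be either of the sums
\[
\frac1m\sum_{a,b\in\Z}e^{-\Gamma(a,b)}\cos\frac{2\pi ab(1+1/m)}q,\qquad
\frac1m\sum_{a\in q\Z,\,b\in\Z}e^{-\Gamma(a,b)}\cos\frac{2\pi ab}{qm}.
\]
There are constants $c,C>0$ such that, with $\mathcal E=C\sigma^2\exp(-cm^2/\sigma^2)$,
\begin{enumerate}[(i)]
\item $|\cL|\leq1+C\Delta^2\xi^2+\mathcal E$ if $\Delta\xi\leq c$;
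\item $|\cL-1|\leq C\Delta^4\xi^2+\mathcal E$ if $\Delta^2\xi\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Delta\xi\leq c$.
Put $\beta=1/(qm)$, $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $A=\re\Gamma$ and $B_\pm=\im\Gamma\mp\pi\beta S$.
For $v=(a,b)$ let
\[
u_\pm(v)=e^{-\Gamma(a,b)}e(\pm\beta ab)=\exp\big(-v^{\mathsf T}(A+iB_\pm)v\big).
\]
By \eqref{eq:form} we have $\norm A\leq C\sigma^2/m^2$ and $\norm{B_\pm}\leq C/m$.
So for $v,y\in\R^2$,
\[
\log|u_\pm(v-iy)|=-v^{\mathsf T}Av+y^{\mathsf T}Ay-2v^{\mathsf T}B_\pm y\leq-\frac{|v|^2}{2C_0\sigma^2}+\frac{C\sigma^2|y|^2}{m^2}.
\]
Shift the contour by $-iy$, with $y$ a small multiple of $m^2\theta/\sigma^2$.
This bounds the Fourier transform of $u_\pm$ on $\R^2$, at frequency $\theta$, by $C\sigma^2\exp(-c|\theta|^2m^2/\sigma^2)$.

Now write the cosine as an average of two exponentials and apply Poisson summation.
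For the first sum, use beforehand the identity
\[
e(\pm ab/q)=\frac1q\sum_{j,j'\in[q]}e\big(\pm(ja+j'b-jj')/q\big).
\]
For either sum, the nonzero frequencies that occur lie in $q^{-1}\Z^2$ and contribute at most $\mathcal E$.
The zero frequency contributes $(I_++I_-)/2$, where
\[
I_\pm=\beta\int_{\R^2}u_\pm=\pi\beta\det(A+iB_\pm)^{-1/2}.
\]
Since $A$ is positive definite, simultaneous diagonalization shows that $|\det(A+iB_\pm)|\geq|\det B_\pm|$. Hence
\[
|I_\pm|\leq\det\big(1\mp S\im\Gamma/(\pi\beta)\big)^{-1/2}.
\]
Here $\norm{\im\Gamma}/\beta=O(\Delta\xi)$, and the linear terms cancel in the average over the two signs.
This proves (i).

Under the hypothesis of (ii), $\norm\Gamma/\beta=O(\Delta^2\xi)$ is small, and
\[
I_\pm=\det\big(1\pm iS\Gamma/(\pi\beta)\big)^{-1/2}.
\]
The square root is the principal one, by continuity from the case in which $\Gamma$ is a positive multiple of the identity.
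The linear terms cancel again, which proves (ii).
\end{proof}

\end{document}
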